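# Full faces of planar secondary polytopes, and more than 3ⁿ triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández and Santos proved that the secondary polytope of $n$ points in general position in the plane has at least as many faces of each dimension as the associahedron. We refine this to a separate inequality for every set of unused points, and we determine all equality cases. It follows that a set with $h$ hull vertices and $i$ interior points has $\Omega(4^h3^i n^{-3/2})$ regular triangulations using all the points. This is sharp for $i\le h$. A stability theorem then gives the general bound $\Omega((3+\delta)^n)$ for some $\delta>0$. The best previous bound, even without regularity, was $\Omega(2.631^n)$.

## 1. Introduction

Throughout, $A$ is a set of $n\ge3$ points in the plane, no three collinear, with $h$ hull vertices and $i=n-h$ interior points. The nonempty faces of the secondary polytope $\Sigma(A)$ correspond to the regular subdivisions of $A$. Put $f_A(t)=\sum_k f_k(\Sigma(A))t^k$. For a convex $(m+2)$-gon this is the face polynomial of the associahedron,
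$$K_m(t)=\sum_{k=0}^{m-1}\frac1{m+1}\binom{m-1}{k}\binom{2m-k}{m}t^k .$$
We set $K_0=1$. The constant term $K_m(0)$ is the Catalan number $\mathrm{Cat}_m$. The symbol $\succeq$ denotes coefficientwise inequality.

Following [KVY], an interior point $p$ is *close* to a hull edge $bc$ if it lies in the triangle $bcz$ for every $z\in A\setminus\{b,c,p\}$. Each edge has at most one close point. The set $A$ is *quasi-convex* if every interior point is close to some hull edge. Such sets exist exactly when $i\le h$: place points just inside the midpoints of $i$ edges of a convex $h$-gon. The case $i=h$ is the *double circle*.

### Previous results

- Kupavskii, Volostnov and Yarovikov [KVY] proved that $A$ has at least $\mathrm{Cat}_{n-2}$ triangulations when interior points may be omitted, with equality exactly for quasi-convex sets.
- Fernández and Santos [FS] strengthened the inequality to $f_A\succeq K_{n-2}$.
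- For *full* triangulations, which use all the points, the double circle is conjectured to be the minimizer [AHN]. It has $\Theta(12^{n/2}n^{-3/2})$ of them [HN, BFGK]. The best general lower bound I know of is $\Omega(2.631^n)$, due to Aichholzer et al. [AAH+]; see [BFGK] for a 2026 account. Exact formulas for $i=1$ are given in [BD].

### New results

A point is *unused* in a subdivision if it belongs to no cell. Cells are subsets of $A$ and need not be in convex position. A subdivision is *full* if it has no unused point. Define
$$\Phi_A(t)=\sum_{T\text{ full and regular}}t^{\dim T},\qquad F_{m,i}(t)=\sum_{j=0}^i(-1)^j\binom ij K_{m-j}(t),$$
where $\dim T$ is the dimension of the corresponding face of $\Sigma(A)$.

**Theorem 1.** *For every $A$ we have $\Phi_A\succeq F_{n-2,i}$.*

Applied to $A\setminus U$, this bounds the number of $k$-faces of $\Sigma(A)$ whose set of unused points is exactly $U$. Summing over $U$ gives precisely the theorem of [FS]; see (2) below.

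Let $\tau(A)=\Phi_A(0)$ be the number of full regular triangulations.

**Corollary 2.** *Uniformly in $h$ and $i$,*
$$\tau(A)\ \ge\ \sum_{j=0}^i(-1)^j\binom ij\mathrm{Cat}_{n-2-j}\ =\ \Theta\big(4^h3^i n^{-3/2}\big).$$
*In particular, $\tau(A)$ is at least the Motzkin number $M_{n-3}=\Theta(3^nn^{-3/2})$.*

**Theorem 3 (equality).** *If $A$ is quasi-convex, then $\Phi_A=F_{n-2,i}$, $f_A=K_{n-2}$, and all triangulations of $A$ are regular. Otherwise both $\Phi_A\succeq F_{n-2,i}$ and $f_A\succeq K_{n-2}$ are strict in every degree $0\le k\le n-4$.*

Let $d(A)$ be the number of interior points that are close to no hull edge.

**Theorem 4 (stability).** *For every $\varepsilon>0$ there is $\delta>0$ such that, if $n$ is large enough and $d(A)\ge\varepsilon n$, then*
$$f_0(\Sigma(A))\ge(1+\delta)^n4^n\qquad\text{and}\qquad \tau(A)\ge(1+\delta)^n4^h3^i .$$
*Consequently there is an absolute constant $\delta_0>0$ such that $\tau(A)=\Omega((3+\delta_0)^n)$ for all $A$.*

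Since $d(A)\ge n-2h$, the Catalan bound improves exponentially whenever $h\le(1-\varepsilon)n/2$. Quasi-convex sets show that the threshold $n/2$ is best possible.

For even $n$, Theorems 1 and 3 prove the double circle conjecture among sets with $h\ge n/2$. The general conjecture is not settled here, and we do not compute $\delta_0$.

The decomposition along a "rubber band" comes from [KVY], and its extension to regular subdivisions comes from [FS]. We reprove the version we need. The main new ingredient is the injection on noncrossing partitions in Section 4.

## 2. Preliminaries

### Regular subdivisions

A *cell* of a height vector $\omega\in\mathbb R^A$ is a set $C\subseteq A$, with $|C|\ge3$, such that some affine function equals $\omega$ on $C$ and is smaller than $\omega$ on $A\setminus C$. The set $T(\omega)$ of cells is a *regular subdivision*. Its edges and vertices are those of the polygons $\operatorname{conv}C$. We use two standard facts; see [GKZ] and [DRS, Theorems 5.1.9 and 5.2.16, Lemma 2.3.16].

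**(S1)** The sets $\{\omega:T(\omega)=T\}$ are the relatively open normal cones of the $(n-3)$-polytope $\Sigma(A)$. Inclusion of faces corresponds to refinement, and $\dim T$ is the codimension of the cone of $T$.

**(S2)** For small $\epsilon>0$, the subdivision $T(\alpha+\epsilon\omega)$ arises from $T(\alpha)$ by replacing each cell $C$ with $T(\omega|_C)$.

For $n\ge4$ these facts give two kinds of facets.

*Point facets.* The indicator function of $p\in A$ has the cell $A\setminus p$. Any other cell is a triangle containing $p$, and there is none if $p$ is interior. By (S2), this defines a facet $\Sigma_p$ combinatorially equivalent to $\Sigma(A\setminus p)$.

*Line facets.* Suppose a line $\{\ell=0\}$ passes through two points of $A$ and has points of $A$ on both sides. Then $T(|\ell|)$ contains the cells $A^\pm=A\cap\{\pm\ell\ge0\}$. The heights that are affine on both cells form a 4-dimensional space, so $T(|\ell|)$ is a facet. The two cells share only two points, so by (S2) they can be refined independently.

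### Noncrossing partitions

A partition of a linearly ordered set $X$ is *noncrossing* if there are no $j<k<j'<k'$ with $j,j'$ in one block and $k,k'$ in another. Its *rank* is $|X|$ minus the number of blocks. For $I\subseteq X$, let $\mathrm{NC}(X,I)$ be the set of noncrossing partitions in which no element of $I$ is a singleton block. If $|X|=m$ and $|I|=i$, then
$$F_{m,i}(t)=\sum_{\pi\in \mathrm{NC}(X,I)}(1+t)^{\operatorname{rk}\pi}.\tag{1}$$
For $i=0$ this is classical: the Narayana numbers count noncrossing partitions by rank [Kr] and form the $h$-vector of the associahedron [Lee]. The general case follows by inclusion–exclusion, because deleting a singleton preserves the rank. In particular, the coefficients of $F_{m,i}$ are nonnegative, and they are nonincreasing in $i$.

Write $F_A=F_{n-2,i}$ and $E_A=\Phi_A-F_A$. A two-point set $Q$ is assigned $h=2$, $i=0$ and $\Phi_Q=F_Q=1$.

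Let $U$ be a set of interior points. The regular subdivisions of $A$ with unused set $U$ are the full regular subdivisions of $A\setminus U$. Their dimensions agree, since the heights on $U$ are subject only to strict inequalities. Likewise, sorting noncrossing partitions by their singletons in $I$ gives $K_m=\sum_j\binom ijF_{m-j,i-j}$. Hence
$$f_A-K_{n-2}=\sum_U E_{A\setminus U}.\tag{2}$$

Put $N(m,i)=F_{m,i}(0)$ and $N(A)=F_A(0)$.

**Lemma 5.** *Uniformly for $0\le i\le m$, we have $N(m,i)=\Theta\big(4^{m-i}3^i(m+1)^{-3/2}\big)$, except that $N(1,1)=0$.*

*Proof.* The standard integral for the Catalan numbers gives
$$N(m,i)=\frac1{2\pi}\int_0^4x^{m-i}(x-1)^i\sqrt{\frac{4-x}{x}}\,dx .$$
The interval $[0,1]$ contributes at most $1$ in absolute value. For $x=4-s\in[1,4]$, the square root is $\Theta(\sqrt s)$, and
$$(1-s/3)^m\le \frac{x^{m-i}(x-1)^i}{4^{m-i}3^i}\le(1-s/4)^m .$$
Integration proves the claim for large $m$. In the finitely many remaining cases other than $(1,1)$, formula (1) gives $N(m,i)\ge1$. ∎

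## 3. Gluing regular subdivisions

Fix a hull vertex $a$ and put $m=n-2$. Choose affine coordinates $(X,Y)$ with origin $a$ and with $Y>0$ on $A\setminus a$. Pass to the chart $x=X/Y$, $y=1/Y$, in which $a$ is at infinity, vertically upwards. We have
$$\lambda_1X+\lambda_2Y+\lambda_3=Y(\lambda_1x+\lambda_2+\lambda_3y).$$
So, after dividing the height of each $p\ne a$ by $Y(p)$, cells can be computed with affine functions of $(x,y)$. The value of such a function at $a$ is its coefficient of $y$.

Label the other points $p_k=(x_k,y_k)$ so that $x_0<\dots<x_m$. We often identify $p_k$ with $k$. Let $J=\{1,\dots,m-1\}$, and let $I\subseteq J$ be the set of interior points of $A$.

For $u<k<v$, the point $p_k$ is above the segment $p_up_v$ exactly when it is inside the triangle $ap_up_v$. The hull vertices of $A$ other than $a$ form the lower hull of $p_0,\dots,p_m$. Let $L_0$ be the upper hull of these points. Its inner vertices are the points *exposed by $a$*, meaning the interior points of $A$ that are hull vertices of $A\setminus a$.

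A *path* is an $x$-monotone polygonal line $L$ from $p_0$ to $p_m$ with vertices among the $p_k$. We also regard it as a function of $x$. An inner vertex is a *valley* if the slope increases there, and a *peak* if it decreases. A *frame* is a pair $(L,V)$, where $V$ is a set of valleys of $L$. A frame determines the following objects.

- **Upper cells.** Cut $L$ at its peaks and at $V$. A piece from $p_u$ to $p_v$ gives the set $\{a\}\cup\{p_k:u\le k\le v,\ y_k\ge L(x_k)\}$.
- **Lower sets.** Cut $L$ at all its valleys. A piece from $p_u$ to $p_v$ gives the set $Q=\{p_k:u\le k\le v,\ y_k\le L(x_k)\}$, which may have only two points. Put $Q^\circ=Q\setminus\{p_u,p_v\}$.
- **The set $Z(L,V)$.** It consists of the points strictly above $L$ and the valleys not in $V$.

The sets $V$, $Z(L,V)$ and all the $Q^\circ$ partition $J$. Also $\sum_R(|R|-3)=|Z(L,V)|$, where $R$ runs over the upper cells.

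**Lemma 6** (compare [FS, Section 4]). *With $Q$ running over the lower sets of the frame,*
$$\Phi_A\ \succeq\ \sum_{(L,V)}t^{|Z(L,V)|}\prod_Q\Phi_Q .\tag{3}$$

*Proof.* Fix a frame, and fix a full regular subdivision $T_Q$ of each lower set with $|Q|\ge3$. Let $\mathcal C$ consist of these lower sets and the upper cells.

*Step 1: the members of $\mathcal C$ are cells of one height vector.* Let $s_k>0$ be the drop in slope at a peak $k$. Put
$$g(x)=\sum_{k\text{ peak}}s_k(x-x_k)_++\sum_{k\in V}(x-x_k)_+,\qquad f=L+g .$$
Both functions are convex. The breakpoints of $g$ are the peaks and $V$, and those of $f$ are the valleys. In the chart, define
$$\alpha(a)=1,\qquad \alpha(p_k)=\max\{f(x_k),\,y_k+g(x_k)\}.$$
If $\ell$ is an affine piece of $g$, then $y+\ell(x)\le\alpha$ on $A$, with equality exactly on the corresponding upper cell. If $\ell$ is an affine piece of $f$, then $\ell(x)\le\alpha$ on $A$, with equality exactly on the corresponding lower set. So $\mathcal C\subseteq T(\alpha)$.

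*Step 2: the restriction map*
$$\rho:\mathbb R^A\to\bigoplus_{C\in\mathcal C}\mathbb R^C/\{\text{affine functions}\}$$
*is surjective.* Order $A$ by taking $a$ first, then the vertices of $L$ from left to right, and then the other points. Call $p\in C$ *late in $C$* if it is not among the first three points of $C$.

We claim that each point is late in at most one member of $\mathcal C$. The points $a$ and $p_0$ are never late, and a point $p_k$ off $L$ belongs to only one member. Let $p$ be a vertex of $L$ with predecessor $p'$. It can be late only in the upper cell or the lower set containing the edge $p'p$. If $p'$ is $p_0$ or a peak, that upper cell begins with $a,p',p$. If $p'$ is a valley, that lower set begins with $p',p$. This proves the claim.

To attain prescribed classes, assign heights in this order. At a point late in $C$, use the value forced by the class on $C$ and by the heights of the first three points of $C$. At any other point use $0$.

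*Step 3: dimension.* Let $\Gamma$ be the product of the following cones, taken modulo affine functions: the cone of the trivial subdivision for each upper cell, and the cone of $T_Q$ for each lower set in $\mathcal C$. By Step 2, $\rho^{-1}(\Gamma)$ is a nonempty relatively open cone of codimension
$$D=|Z(L,V)|+\sum_Q\dim T_Q .$$
Let $\mathcal K$ consist of the upper cells and the cells of all the $T_Q$. Put $W=\{\omega:\mathcal K\subseteq T(\omega)\}$. Then $W\subseteq\rho^{-1}(\Gamma)$.

Every $\omega\in\rho^{-1}(\Gamma)$ is affine on each member of $\mathcal K$. So $W$ is cut out of $\rho^{-1}(\Gamma)$ by strict linear inequalities. It is nonempty, since by Step 1 and (S2) it contains $\alpha+\epsilon\omega$ for any such $\omega$ and small $\epsilon$. Thus $W$ has codimension $D$.

The set $W$ is a finite union of cones from (S1), so one of these has codimension $D$. Its subdivision $T$ contains $\mathcal K$, is therefore full, and has dimension $D$.

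Finally, $T$ determines the data. The upper cells cover a neighbourhood of $a$ in $\operatorname{conv}A$, so they are exactly the cells of $T$ containing $a$. They determine $L$ and $V$. The cells of $T$ contained in $Q$ then form $T_Q$. ∎

## 4. Proof of Theorem 1

Define
$$G=\sum_{(L,V)}t^{|Z(L,V)|}\prod_QF_Q .$$

**Lemma 7.** *We have $G\succeq F_A$. If $a$ exposes a point that is close to no hull edge, then $G\succeq F_A+(1+t)^{n-4}$.*

*Proof.* For a lower set $Q$, let $I(Q)\subseteq Q^\circ\cap I$ be its set of interior points. The key observation is:

$(*)$ *Every peak belongs to $I$, but to no $I(Q)$.*

Indeed, a peak lies above the segment joining its neighbours on $L$, and it is a hull vertex of its lower set.

By (1), $G$ enumerates triples $(L,V,\sigma)$, where $\sigma$ is a union of one partition from each $\mathrm{NC}(Q^\circ,I(Q))$. The weight of a triple is $t^{|Z(L,V)|}(1+t)^{\operatorname{rk}\sigma}$.

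For $\pi\in\mathrm{NC}(\{0\}\cup J,I)$, let $\{0\}\cup S$ be the block of $0$, with $S\subseteq J$. Let $\pi'$ be the partition of $J\setminus S$ formed by the other blocks. Then $\operatorname{rk}\pi=|S|+\operatorname{rk}\pi'$. Expanding $(1+t)^{|S|}$ shows that $F_A$ enumerates pairs $(\pi,Z)$ with $Z\subseteq S$, with weight $t^{|Z|}(1+t)^{\operatorname{rk}\pi'}$. Since $\pi$ is noncrossing:

$(**)$ *No block of $\pi'$ has elements on both sides of an element of $S$.*

We construct a weight-preserving injection from pairs to triples.

*The path.* Given $(\pi,Z)$, consider the polygonal lines through points $(x_k,z_k)$, $0\le k\le m$, subject to
$$z_k=y_k\ \ (k\in\{0,m\}\cup (S\setminus Z)),\qquad z_k\le y_k\ \ (k\in Z),\qquad z_k\ge y_k\ \ (k\in J\setminus S).$$
The constraint set is closed and nonempty, and the length tends to infinity with $\|z\|$. Fix a shortest such line $L$.

If the slope increases at $x_k$, raising $z_k$ would shorten $L$, so $z_k=y_k$ and $k\in S$. If the slope decreases there, lowering $z_k$ would shorten $L$, so $z_k=y_k$ and $k\notin Z$. Hence $L$ is a path. By general position, every $p_k$ on $L$ is a vertex of it. Therefore:

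- each element of $Z$ is a valley or lies strictly above $L$;
- each element of $J\setminus S$ is a peak or lies strictly below $L$;
- $S\setminus Z=V\sqcup B$, where $V$ consists of valleys and $B$ of peaks.

Thus $(L,V)$ is a frame with $Z(L,V)=Z$, and the sets $Q^\circ$ partition $(J\setminus S)\cup B$.

*The partition.* Put
$$\sigma=\pi'\cup\{\{k\}:k\in B\}.$$
It is noncrossing and has the same rank as $\pi'$. All valleys lie in $S$, so by $(**)$ each block of $\sigma$ lies in a single $Q^\circ$. A singleton of $\sigma$ is either a singleton of $\pi'$, and then is not in $I$, or an element of $B$, and then is a peak. By $(*)$, in neither case is it in any $I(Q)$. So $(L,V,\sigma)$ is a triple of the same weight as $(\pi,Z)$.

*Injectivity.* By $(*)$ we have $B\subseteq I$, whereas $\pi'$ has no singleton in $I$. Hence $B$ is exactly the set of singletons of $\sigma$ that lie in $I$. The triple therefore determines $Z$, $B$, $S=V\cup Z\cup B$ and $\pi'$. This proves $G\succeq F_A$.

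*The extra term.* If $p_1$ is exposed, it lies above every segment $p_0p_v$ with $v\ge2$, so it is close to $ap_0$. Similarly, if $p_{m-1}$ is exposed, it is close to $ap_m$. So an exposed point $p_k$ that is close to no edge satisfies $1<k<m-1$. Consider the following two triples, both with $V=\emptyset$.

1. Take $L=L_0$ and $\sigma=\{\{k\},J\setminus k\}$. The weight is $(1+t)^{m-3}$.
2. Take $L$ to be the upper hull of $\{p_j:j\ne k\}$, and $\sigma=\{J\setminus k\}$. Here $Z(L,V)=\{k\}$, and the weight is $t(1+t)^{m-3}$.

A preimage of either triple would have $k\in S$ and $J\setminus k\in\pi'$, contrary to $(**)$. The two weights add up to $(1+t)^{n-4}$. ∎

*Proof of Theorem 1.* Induct on $n$, starting from the convention for two-point sets. Every lower set has fewer than $n$ points, so $\Phi_Q\succeq F_Q\succeq0$. Lemmas 6 and 7 give $\Phi_A\succeq G\succeq F_A$. ∎

Corollary 2 follows from Lemma 5, the monotonicity of $N(m,i)$ in $i$, and the standard identity $M_r=\sum_j(-1)^j\binom rj\mathrm{Cat}_{r+1-j}$.

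The frame $(L_0,\emptyset)$ has $Z=\emptyset$ and the single lower set $A\setminus a$. So the proof also gives
$$E_A\succeq E_{A\setminus a}\qquad\text{for every hull vertex }a.\tag{4}$$

## 5. Proof of Theorem 3

For an interior point $p$ and a hull edge $bc$, use affine *normal coordinates* $p=(0,0)$, $b=(1,0)$, $c=(0,1)$. Then $p$ is close to $bc$ exactly when all other points lie in the open negative quadrant. In that case, every triangle spanned by $A$ with $p$ in its interior has both $b$ and $c$ as vertices.

### Quasi-convex sets

Assign to each interior point $p$ an edge $bc$ to which it is close, called its *base*. Normal coordinates show that a segment spanned by $A$, other than a side of the triangle $bpc$, meets that triangle at most in a common vertex. So replacing each base $bc$ by $bp,pc$ turns the hull into a simple polygon $P$ with vertex set $A$. Every segment spanned by $A$ is a base, a side of $P$, or an internal diagonal of $P$.

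For a subdivision $T$, let $\Delta(T)$ consist of the internal diagonals of $P$ that are edges of $T$, together with the bases of the unused points. Regard these as diagonals of a convex $n$-gon whose vertices have the cyclic order of $P$. They do not cross there. Indeed, internal diagonals with alternating endpoints would cross in $P$, and the base of $p$ crosses only diagonals ending at $p$. In particular, $|\Delta(T)|\le n-3$.

If an interior point $p$ is a vertex of $T$, its edges lie in no closed half-plane through $p$. They must therefore include $pb$, $pc$ and an internal diagonal of $P$. Hence $\Delta(T)$ determines all edges and all unused points of $T$, and so it determines $T$.

Refinement preserves edges and unused points, so proper refinement strictly enlarges $\Delta(T)$. Every face of $\Sigma(A)$ lies in a chain of faces of dimensions $0,\dots,n-3$. This forces $|\Delta(T)|=n-3-\dim T$ for regular $T$.

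Noncrossing sets of $n-3-k$ diagonals index the $k$-faces of the associahedron. Hence $f_A\preceq K_{n-2}$. Theorem 1 and (2) now give $f_A=K_{n-2}$ and $E_A=0$. By [KVY, Theorem 1], $A$ has exactly $\mathrm{Cat}_{n-2}$ triangulations, full or not, so all of them are regular.

### Other sets

By (2), it suffices to show that $E_A$ has positive coefficients in degrees $0,\dots,n-4$. For any set of $n'\ge3$ points, $\Phi$ and $F$ are both monic of degree $n'-3$. Thus (2) also gives
$$[t^{n-4}]E_A=f_{n-4}(\Sigma(A))-n(n-3)/2.\tag{5}$$
Sets of at most five points are quasi-convex, by inspection. We induct on $n\ge6$. Let $p$ be an interior point that is close to no edge.

**Case 1: some hull vertex exposes $p$.** Lemma 7 gives $E_A\succeq(1+t)^{n-4}$.

**Case 2: $A\setminus a$ is not quasi-convex for some hull vertex $a$.** Induction and (4) handle the degrees up to $n-5$. By induction, the facet $\Sigma_a$ also has more than $(n-1)(n-4)/2$ neighbouring facets.

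In every subdivision belonging to $\Sigma_a$, the neighbours of $a$ are exactly the vertices of $L_0$. For each $k\in J$, take the point facet $\Sigma_{p_k}$ if $p_k$ is on $L_0$, and the line facet of $ap_k$ otherwise. In the first, $p_k$ is unused. In the second, $a$ lies in exactly two cells, which share the edge $ap_k$. So these $n-3$ facets are distinct and disjoint from $\Sigma_a$. The total number of facets therefore exceeds
$$\frac{(n-1)(n-4)}2+1+(n-3)=\frac{n(n-3)}2,$$
and (5) finishes this case.

**Case 3: neither of the above holds.** Then for every hull vertex $a$, the point $p$ is interior to $A\setminus a$ and close to one of its hull edges. Moreover, every line through $p$ has at least two points strictly on each side, because a lone point would be a hull vertex exposing $p$.

Fix a hull vertex $a$. Let $p$ be close to $bc$ in $A\setminus a$, and use normal coordinates. The set $X=A\setminus\{a,b,c,p\}$ lies in the negative quadrant. The condition on lines, applied to the two axes, puts $a$ in the positive quadrant. Applied to the line $pa$, it shows that this line splits $X$ into nonempty sets $X_b$ and $X_c$, on the sides of $b$ and $c$ respectively.

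A hull vertex $a'$ with the smallest coordinate sum lies in $X$, say in $X_b$. For any $z\in X_c$, both triangles $bcz$ and $abz$ contain $p$. So the edge to which $p$ is close in $A\setminus a'$ must be $bz$. This forces $X_c=\{z\}$. It also forces $X_b=\{a'\}$, since another point $z'\in X_b$ would give a triangle $bcz'$ containing $p$.

Thus $n=6$. Rename $b,a,c,z,a'$ as $z_1,\dots,z_5$, with indices modulo 5. Each line $pz_j$ separates $z_{j+1},z_{j+2}$ from $z_{j-1},z_{j-2}$. Its line facet contains the cells $D_j$ and $D_{j-2}$, where $D_j=\{p,z_j,z_{j+1},z_{j+2}\}$. So this facet has at least four vertices.

These five line facets are distinct: any three of the sets $D_j$ include two consecutive ones, which share three points and so cannot be cells of one subdivision. They also differ from the six point facets, which have no four-point cell. Each point facet is a pentagon.

Hence $f_2\ge11$ and $f_1\ge(6\cdot5+5\cdot4)/2=25$. Euler's formula gives
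$$f_0=2+\sum_{H\text{ facet}}\Big(\frac{f_0(H)}2-1\Big)\ge16 .$$
The associahedron has $(f_0,f_1,f_2)=(14,21,9)$. All proper subsets of $A$ are quasi-convex, so (2) gives $E_A=f_A-K_4$. This completes the proof. ∎

## 6. Proof of Theorem 4

We amplify the strict inequality of Theorem 3 through the recursion (3) at $t=0$. Logarithms are natural, and two-point sets count as quasi-convex.

At $t=0$ only frames with $Z(L,V)=\emptyset$ contribute. Such a frame is determined by $V$. Its $|V|+1$ lower sets are the intervals $\{p_u,\dots,p_v\}$ between consecutive elements of $V\cup\{0,m\}$. With $s(Q)=|Q|-1$, we have
$$\tau(A)\ge\sum_V\prod_Q\tau(Q),\qquad \sum_Qs(Q)=m=s(A)-1.\tag{6}$$

Put $\gamma=\frac14\log\frac43$ and
$$w(A)=\log(4^h3^i)+\gamma\, d(A).$$

**Lemma 8.** *Each frame in (6) satisfies $\sum_Qw(Q)\ge w(A)-2-|V|$.*

*Proof.* Let $\operatorname{cl}(A)=i-d(A)$ be the number of close points. Then
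$$w(A)=n(\log3+\gamma)+\gamma\big(3h-\operatorname{cl}(A)\big).$$
Let $e$ count the edges of the polygons $\operatorname{conv}Q$, with $|Q|\ge3$, that are not hull edges of $A$. All but at most $2+|V|$ hull edges of $A$ have both ends in one lower set. Therefore
$$\sum_Qh(Q)\ge h+e-2-|V| .$$

Suppose that $p$ is close to $bc$ in $Q$, and that $bc$ and both adjacent hull edges of $Q$ are hull edges of $A$. In normal coordinates, each axis meets the boundary of $\operatorname{conv}A$ in $b$ or $c$ and in a point of one of those adjacent edges. So the part of $\operatorname{conv}A$ outside the open negative quadrant lies in $\operatorname{conv}Q$. Since $A\cap\operatorname{conv}Q=Q$, the point $p$ is close to $bc$ in $A$ too.

At most $3e$ edges $bc$ fail this hypothesis, and each has at most one close point. Hence $\sum_Q\operatorname{cl}(Q)\le \operatorname{cl}(A)+3e$. Finally, $\sum_Q|Q|\ge n-1$. Together these give
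$$w(A)-\sum_Qw(Q)\le\log3+7\gamma+3\gamma|V|\le2+|V|. \qquad ∎$$

Choose $\pi\in\mathrm{NC}(\{0\}\cup J,I)$ uniformly at random, and apply the injection of Lemma 7 to $(\pi,\emptyset)$. This gives a random frame with $V\subseteq S$. By injectivity, the probability $\Pr(V)$ of any given frame satisfies
$$\prod_QN(Q)\ge N(A)\Pr(V).\tag{7}$$

**Lemma 9.** *There are absolute constants $c_1,c_2>0$ such that:*

*(a) $\mathbb E|V|\le c_1$;*

*(b) $\Pr(V=\{k\})\ge c_2k^{-3/2}$ whenever $3\le k\le m-3$ and $p_k$ is not exposed by $a$.*

*Proof.* (a) If $k\in S$, then $\pi$ is determined by its restrictions to $\{0,\dots,k-1\}$ and $\{k,\dots,m-1\}$. These are noncrossing and have no singletons in $I\setminus k$. Lemma 5 gives
$$\Pr(k\in S)=O\big(\min(k,m-k)^{-3/2}\big).$$
Now sum over $k$.

(b) A partition with $S=\{k\}$ is a free choice of noncrossing partitions of $\{1,\dots,k-1\}$ and $\{k+1,\dots,m-1\}$ without singletons in $I$. Lemma 5 gives $\Pr(S=\{k\})=\Omega(k^{-3/2})$. For such a partition, $p_k$ lies on $L$. If $V$ were empty, then $L=L_0$ and $p_k$ would be exposed. So $V=\{k\}$. ∎

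**Proposition 10.** *For every $\eta>0$ there is $\theta>0$ such that every $A$ satisfies*
$$\log\frac{\tau(A)}{4^h3^i}\ \ge\ \theta\big(\gamma\, d(A)-2\eta n\big)-O_\eta(\log n).$$

*Proof.* We first choose three constants, in this order.

1. By Lemma 5, choose $\kappa\ge0$ such that $\log N(A)\ge\log(4^h3^i)-\eta s(A)-\kappa$ for all sets of at least two points.
2. By Lemma 5, choose an integer $q\ge1$ such that $\log N(A\setminus a)\ge\log N(A)+1$ whenever $a$ exposes at least $q$ points.
3. Choose an integer $r\ge\max(3,2q)$ so large that
$$\eta r\cdot\frac r2\cdot c_2(2r)^{-3/2}\ \ge\ 2+(\kappa+1)c_1 .\tag{8}$$

Define
$$\psi(A)=w(A)-2\eta s(A)+\eta\min(s(A),r)-\kappa .$$
We prove by induction on $|A|\ge2$ that, for a suitable $\theta\in(0,1/3]$,
$$\log\tau(A)\ge(1-\theta)\log N(A)+\theta\psi(A).\tag{9}$$
Together with Lemma 5, this implies the proposition.

*Base: $m<3r$.* If $A$ is quasi-convex, then $d(A)=0$. So $\psi(A)\le\log N(A)$, and (9) holds for every $\theta\in(0,1/3]$. Otherwise Theorem 3 gives $\tau(A)\ge N(A)+1$. Both $N(A)$ and $\psi(A)$ take only finitely many values in this range. So one sufficiently small $\theta$ works for all these sets, and we fix it.

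*Step: $m\ge3r$.* Fix a hull vertex $a$. By Lemma 8 and (6), every frame in (6) satisfies
$$\sum_Q\psi(Q)-\psi(A)\ \ge\ -2-(\kappa+1)|V|+\eta\Big(\sum_Q\min(s(Q),r)-r\Big).\tag{10}$$
The last bracket is nonnegative. It equals $r$ when $V=\{k\}$ with $r\le k\le2r$.

Suppose first that $a$ exposes at least $q$ points. The frame with $V=\emptyset$ gives $\tau(A)\ge\tau(A\setminus a)$ and $\psi(A\setminus a)\ge\psi(A)-2$. By induction,
$$\log\tau(A)\ge(1-\theta)(\log N(A)+1)+\theta(\psi(A)-2).$$
This implies (9), because $\theta\le1/3$.

Otherwise at least $r/2$ indices in $[r,2r]$ are not exposed. Taking expectations in (10), and using Lemma 9 and (8), gives $\mathbb E\sum_Q\psi(Q)\ge\psi(A)$. Now apply (6), the inductive hypothesis and (7), followed by $\Pr(V)^{1-\theta}\ge\Pr(V)$ and Jensen's inequality:
$$\tau(A)\ \ge\ N(A)^{1-\theta}\sum_V\Pr(V)^{1-\theta}\exp\Big(\theta\sum_Q\psi(Q)\Big)\ \ge\ N(A)^{1-\theta}\exp\big(\theta\psi(A)\big).$$
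This is (9). ∎

*Proof of Theorem 4.* Take $\eta=\gamma\varepsilon/16$. If $d(A)\ge\varepsilon n$, Proposition 10 immediately gives the bound on $\tau(A)$.

For $f_0$, form a random subset $A'$ by keeping all hull vertices and keeping each interior point independently with probability $3/4$. A given $A'$ has probability $3^{i(A')}/4^i$. Hence
$$f_0(\Sigma(A))=\sum_{A'}\tau(A')=4^n\,\mathbb E\,\frac{\tau(A')}{4^h3^{i(A')}} .$$

Let $p$ be an interior point close to no edge of $A$, and fix a triangle of hull vertices containing $p$. In $A'$, the point $p$ can be close only to a side of this triangle. For each side $bc$ that is a hull edge, choose a witness $z\in A\setminus\{b,c,p\}$ such that $p$ is not in the triangle $bcz$. The point $p$ and its at most three witnesses all survive with probability at least $(3/4)^4>1/4$. Thus $\mathbb E\,d(A')\ge d(A)/4$.

Jensen's inequality and Proposition 10 now give
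$$\log\frac{f_0(\Sigma(A))}{4^n}\ \ge\ \theta\Big(\frac{\gamma\varepsilon n}4-2\eta n\Big)-O_\eta(\log n)=\frac{\theta\gamma\varepsilon}8\,n-O_\eta(\log n).$$

For the last assertion, if $h\le n/4$, then $d(A)\ge n/2$, and the bound on $\tau(A)$ applies with $\varepsilon=1/2$. If $h>n/4$, then $4^h3^i\ge(4/3)^{n/4}3^n$, and Corollary 2 suffices. ∎

## References

[AAH+] O. Aichholzer, V. Alvarez, T. Hackl, A. Pilz, B. Speckmann, B. Vogtenhuber, An improved lower bound on the minimum number of triangulations, *SoCG 2016*, LIPIcs 51, 7:1–7:16.

[AHN] O. Aichholzer, F. Hurtado, M. Noy, A lower bound on the number of triangulations of planar point sets, *Comput. Geom.* 29 (2004), 135–145.

[BD] D. Bogiokas, F. Donhauser, Star triangulations, arXiv:2611.27936.

[BFGK] M. Bouvel, V. Féray, X. Goaoc, F. Koechlin, Large chirotopes with computable numbers of triangulations, arXiv:2603.10251.

[DRS] J. A. De Loera, J. Rambau, F. Santos, *Triangulations: Structures for Algorithms and Applications*, Springer, 2010.

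[FS] A. Fernández, F. Santos, Associahedra minimize $f$-vectors of secondary polytopes of planar point sets, arXiv:2110.00544.

[GKZ] I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, *Discriminants, Resultants and Multidimensional Determinants*, Birkhäuser, 1994.

[HN] F. Hurtado, M. Noy, Counting triangulations of almost-convex polygons, *Ars Combin.* 45 (1997), 169–179.

[Kr] G. Kreweras, Sur les partitions non croisées d'un cycle, *Discrete Math.* 1 (1972), 333–350.

[KVY] A. Kupavskii, A. Volostnov, Y. Yarovikov, Minimum number of partial triangulations, *European J. Combin.* 108 (2023), 103636; arXiv:2104.05855.

[Lee] C. W. Lee, The associahedron and triangulations of the $n$-gon, *European J. Combin.* 10 (1989), 551–560.
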